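\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\gip}{\mathrm{GIP}}
\newcommand{\VC}{\mathrm{VC}}
\newcommand{\ORCC}{\mathrm{ORCC}}
\newcommand{\OQCC}{\mathrm{OQCC}}
\newcommand{\ONOF}{\mathrm{ORCC^{NOF}}}
\newcommand{\SNOF}{\mathrm{SRCC^{NOF}}}
\newcommand{\QNOF}{\mathrm{SQCC^{NOF}}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Randomized Lifting Theorems with Small Gadgets\\ for Number-on-Forehead Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yang and Zhang proved that a generalized inner product gadget lifts deterministic one-way communication from two parties to the Number-on-Forehead (NOF) model, and they conjectured a randomized analogue. Wang recently established such an analogue, but with a gadget exponentially longer than the inputs of the outer function. The lower bounds it produces are therefore at most logarithmic in the input length.

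We prove randomized lifting theorems with a gadget of at most \emph{quadratic} length. The last player still sees the entire gadget input. For three players in the one-way model, every partial function of complexity $R$ lifts to complexity $\Omega(R^{1/3})$. In the same model the VC dimension lifts with only a constant-factor loss, which is optimal for every total function that is hardest under a product distribution. For any fixed number of players sending simultaneous messages, both randomized and quantum one-way complexity lift with polynomial loss.

The proofs rest on entropy inequalities. They do not settle the full conjecture, which asks for a constant-factor loss for all partial functions and all numbers of players, with a gadget of linear length.
\end{abstract}

\section{Introduction}

A lifting theorem turns a lower bound for a function $f$ in a simple model into a lower bound for a composed function $f\circ g$ in a richer model. Its usefulness depends on the length of the gadget $g$, since the new bound is measured against the length of the new input.

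Yang and Zhang~\cite{YZ25} brought this method to the Number-on-Forehead (NOF) model. Their gadget is the generalized inner product of $k$ vectors in $\F_q^r$, with $r=2^{k+1}$, and it preserves deterministic one-way complexity up to a constant factor. Their Conjecture~5.1 asks for the same statement for randomized protocols and partial functions.

Two later works address this conjecture. Wang and Wu (see the account in~\cite{Wan26}) treated randomized and quantum protocols in the \emph{conservative} model, where the last player sees only the value of the gadget. Wang~\cite{Wan26} removed this restriction for randomized protocols. His theorem holds for every fixed $k$ and loses only an additive constant and a change in the error, but it needs $r=\Omega_k(q/\log q)$. The inputs of $f$ have $\log q$ bits, whereas each block of this gadget has $\Omega(q)$ bits. This leaves the following question.

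\begin{center}
\textit{Does randomized communication lift to the NOF model with a gadget of polynomial length?}
\end{center}

We answer yes, up to a polynomial loss in the bound, for one-way protocols with three players and for simultaneous protocols with any fixed number of players. For three players and product distributions, the loss is only a constant factor.

\subsection{Our Contribution}

We use the composition of~\cite{YZ25} without change.

\begin{definition}
Let $q$ be a prime and let $f$ be a partial Boolean function on $\F_q\times\F_q$. For $x_1,\dots,x_k\in\F_q^r$ and $z\in\F_q$, put
\[
\gip^k_{q,r}(x)=\sum_{j=1}^r\prod_{i=1}^k x_{i,j},
\qquad
(f\circ\gip^k_{q,r})(x,z)=f\bigl(z,\gip^k_{q,r}(x)\bigr).
\]
Player $i\le k$ sees $z$ and every block except $x_i$. Player $k+1$ sees all of $x$ and gives the answer.
\end{definition}

We write $\ORCC$ for two-party one-way randomized complexity and $\ONOF$ for its NOF counterpart. Player~1 can play Alice, so $\ONOF(f\circ\gip)\le\ORCC(f)$. Our main theorem is a converse for three players.

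\begin{theorem}\label{main}
For every prime $q$, every $r\ge1$ and every partial Boolean function $f$,
\[
\ONOF(f\circ\gip^2_{q,r})=\Omega\Bigl(\min\bigl\{\ORCC(f)^{1/3},\ r\bigr\}\Bigr).
\]
\end{theorem}

Since $\ORCC(f)\le\lceil\log q\rceil$, it is enough to take $r=\lceil(\log q)^{1/3}\rceil$.

Let $\VC(f)$ be the largest $d$ for which some $d$ columns $v$ of $f$ show all $2^d$ Boolean patterns as the row $z$ varies. For total $f$, this is within a constant factor of the one-way complexity under the hardest product distribution~\cite{KNR99}. It lifts with no polynomial loss.

\begin{theorem}\label{vc}
For every prime $q$, every $r\ge8$ and every partial Boolean function $f$,
\[
\ONOF(f\circ\gip^2_{q,r})=\Omega\Bigl(\min\bigl\{\VC(f),\ \sqrt{r\log q}\bigr\}\Bigr).
\]
This remains true if the first two players may interact for any number of rounds.
\end{theorem}

Hence $\ONOF(f\circ\gip^2_{q,r})=\Theta(\ORCC(f))$ whenever $\ORCC(f)=O(\VC(f))$ and $r\ge\max\{8,\log q\}$. If moreover $\VC(f)=O(\sqrt{\log q})$, then the original gadget of~\cite{YZ25}, with $r=8$, already suffices.

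For more players we consider simultaneous messages. Write $\SNOF$ and $\QNOF$ for randomized and quantum simultaneous NOF complexity, and $\OQCC$ for two-party one-way quantum complexity.

\begin{theorem}\label{sim}
Fix $k\ge2$ and let $e_k=3\cdot5\cdots(2k-1)$. For every prime $q$, every $r\ge1$ and every partial Boolean function $f$,
\begin{align*}
\SNOF(f\circ\gip^k_{q,r})&=\Omega_k\bigl(\min\{\ORCC(f),r\}^{1/e_k}\bigr),\\
\QNOF(f\circ\gip^k_{q,r})&=\Omega_k\bigl(\min\{\OQCC(f),r\}^{1/e_k}\bigr).
\end{align*}
\end{theorem}

In all three theorems, blocks of $O(\log^2q)$ bits are enough. To our knowledge, these are the first randomized or quantum lifting theorems for this composition with a polynomial-length gadget outside the conservative model. They do not subsume Wang's theorem, which is essentially lossless and covers one-way protocols for all $k$.

\subsubsection{Applications of Our Theorems}

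Throughout this subsection $r=\max\{8,\lceil\log q\rceil\}$.

\paragraph{One round vs.\ two rounds.}
Let $m=\lfloor\log q\rfloor$, and let $\mathrm{Ind}(z,v)$ be bit number $v\bmod m$ of $z$. Its VC dimension is $m$. In a two-round protocol, the last player can announce $v\bmod m$. Theorem~\ref{vc} thus gives a randomized version of the round separation in~\cite{YZ25}.

\begin{corollary}
$\ONOF(\mathrm{Ind}\circ\gip^2_{q,r})=\Theta(\log q)$, while $O(\log\log q)$ bits suffice in two rounds.
\end{corollary}

\paragraph{Non-product hardness.}
Greater-than has VC dimension $1$, but its one-way randomized complexity is $\Omega(\log q)$~\cite{MNSW98}. By Theorem~\ref{main}, its three-player lift needs $\Omega((\log q)^{1/3})$ bits.

\paragraph{Quantum vs.\ classical communication.}
Exponential quantum advantages in NOF models are known for specially designed problems~\cite{GP08,YZ26,WWY26}. Our theorems transfer an arbitrary exponential two-party one-way separation between quantum and classical complexity of a partial Boolean function. For example, Boolean Hidden Matching has inputs of $O(m\log m)$ bits, costs $O(\log m)$ qubits, and needs $\Omega(\sqrt m)$ classical bits~\cite{GKKRW07}.

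\begin{corollary}
The lift of Boolean Hidden Matching has input length $\mathrm{poly}(m)$ and is solved by one message of $O(\log m)$ qubits. Classically it needs $\Omega(m^{1/6})$ bits in the three-player one-way model, and $m^{\Omega_k(1)}$ bits in the simultaneous model with $k+1$ players.
\end{corollary}

\subsubsection{Techniques}

Discrepancy shows that a short transcript has nearly the same distribution whether $x$ is uniform or is conditioned on $\gip(x)=v$. This is not enough, because the last player decodes the transcript using $x$. For Theorems~\ref{main} and~\ref{sim}, we show that a message becomes useless to the last player once he knows the same speaker's messages on enough random inputs. Alice can compute these without knowing $v$. For Theorem~\ref{vc}, we extend the protocol until knowing $x$ no longer helps the last player. Each extension teaches an outside observer more about $z$ than it teaches the last player, and this limits the number of extensions.

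Several ingredients come from earlier work. Comparing the number of cells in a grid of inputs with the number of distinct messages is used in~\cite{BGKL03,VW07}. Conditioning on random samples until an entropy stabilizes appears in correlation rounding~\cite{RT12} and in Tao's proof of the regularity lemma~\cite{Tao06}. Conditionally independent copies are the tool behind non-Shannon inequalities~\cite{ZY98}. The iteration in Section~\ref{sec:vc} is in the spirit of the density increments of~\cite{KLM24}.

\section{Preliminaries}

\paragraph{Communication complexity.}
Protocols have public coins and error at most $1/3$ on each input in the domain. In a \emph{one-way} NOF protocol, players $1,\dots,k$ write one message each on a blackboard, in this order. In a \emph{simultaneous} protocol they do not see each other's messages. Quantum protocols have no prior entanglement. In the two-party model, Alice holds $z$ and sends one message to Bob, who holds $v$.

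We make three standard simplifications. First, at a cost of a constant factor (depending on $k$), messages have fixed length and the error is at most $1/20$. Second, we assume the cost is at least $1$. Otherwise $f$ does not depend on $z$, and our theorems are trivial. Third, by the minimax theorem, an upper bound on $\ORCC(f)$ or $\OQCC(f)$ only requires a protocol with error $1/3$ under each distribution $\mu$ on the domain of $f$.

\paragraph{Entropy.}
Logarithms are in base $2$, and $H_2$ is the binary entropy function. Two distributions are \emph{$\delta$-close} if their total variation distance is at most $\delta$. In the quantum case, $H$ is the von Neumann entropy. Every state we use is a mixture of states that are products across all registers. The following standard facts hold both for such states and for random variables; see~\cite{Tom16}, and~\cite{KRS09} for the guessing probability.

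\begin{fact}\label{entropy}
The chain rule holds, and $0\le H(A\mid B,C)\le H(A\mid B)\le\log\dim A$. Let $F$ be a classical bit. If $F$ can be guessed from $A$ with error $1/20$, then $H(F\mid A)\le H_2(1/20)<0.29$. If $H(F\mid A)\le1/2$, then $F$ can be guessed from $A$ with probability at least $2^{-1/2}>2/3$.
\end{fact}

\begin{fact}\label{continuity}
Let $B$ be a classical $c$-bit variable. If two laws of $(B,D)$ are $\delta$-close, with $\delta\le1/2$, then their values of $H(B\mid D)$ differ by at most $\delta c+H_2(\delta)$.
\end{fact}

\begin{proof}
Write the laws as $(1-\delta)R+\delta P$ and $(1-\delta)R+\delta Q$. Let $h$ be the value of $H(B\mid D)$ under $R$. Revealing the mixture component shows that both values lie between $(1-\delta)h$ and $(1-\delta)h+\delta c+H_2(\delta)$.
\end{proof}

\section{A Randomized Lifting Theorem for Three Players}

In this section and the next, the gadget is $\ip xy$. The first speaker sees $(x,z)$ and the second sees $(y,z)$.

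\begin{proof}[Proof of Theorem~\ref{main}]
Take a protocol with error $1/20$ whose two messages have $c\ge1$ bits each. If $r<100(c+1)$, then $c=\Omega(r)$ and we are done. So assume $r\ge100(c+1)$. We show that $\ORCC(f)=O(c^3)$.

Fix a distribution $\mu$ on the domain of $f$. Draw $(Z,V)\sim\mu$ and put $F=f(Z,V)$. Draw a uniform nonzero $X\in\F_q^r$ independently, and then a uniform $Y$ subject to $\ip XY=V$. Fix the coins so that the error is at most $1/20$ on this distribution. Let $A$ be the first message. For any vector $y$, let $B_y$ be the message the second player would send on seeing $y$, $Z$ and $A$. By Fact~\ref{entropy},
\begin{equation}\label{fano}
H(F\mid X,Y,A,B_Y)<0.29 .
\end{equation}

Let $S_1,S_2,\dots$ be uniform vectors, independent of each other and of everything above. Define
\[
W_s=(V,A,S_1,B_{S_1},\dots,S_s,B_{S_s}),
\qquad
h(s)=H(B_{S_{s+1}}\mid S_{s+1},W_s).
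\]
The samples are exchangeable, so $h$ is non-increasing. Its values lie in $[0,c]$. The key lemma says that once $h$ stops decreasing, the true second message is no longer needed.

\begin{lemma}\label{useless}
Let $t=20(c+1)$. For every $s\ge0$,
\[
I(F;B_Y\mid X,Y,W_s)\le h(s)-h(s+t)+3/20 .
\]
\end{lemma}

\noindent The proof is in Section~\ref{sec:useless}. By averaging, some $s\in\{0,t,\dots,(20c-1)t\}$ has $h(s)-h(s+t)\le1/20$. Given $(X,V)$, the vector $Y$ is independent of $(F,W_s)$. Together with~\eqref{fano}, this gives
\[
H(F\mid X,W_s)=H(F\mid X,Y,W_s,B_Y)+I(F;B_Y\mid X,Y,W_s)<0.29+0.2<1/2 .
\]

Now $X,S_1,\dots,S_s$ are independent of $(Z,V)$, so Alice and Bob can use them as public coins. Alice sends $A,B_{S_1},\dots,B_{S_s}$, which takes $(s+1)c=O(c^3)$ bits. Bob then knows $(X,W_s)$, and by Fact~\ref{entropy} he guesses $F$ with probability above $2/3$.
\end{proof}

\subsection{Proof of Lemma~\ref{useless}}\label{sec:useless}

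Given $(X,V)$, draw $\bar Y=(Y_1,\dots,Y_t)$ independently and uniformly from $\{y:\ip Xy=V\}$. Write $\bar B=(B_{Y_1},\dots,B_{Y_t})$. To someone who does not see $X$, these vectors look uniform.

\begin{lemma}\label{hiding}
The law of $(V,Z,A,\bar Y)$ is $\delta$-close to the law obtained by replacing $\bar Y$ with $t$ fresh uniform vectors, where $\delta=2^{-39(c+1)}$.
\end{lemma}

\noindent We prove this in Section~\ref{sec:hiding}. Put $\gamma=\delta c+H_2(\delta)\le1/20$. Every $B_y$ is a function of $(y,Z,A)$. Hence Lemma~\ref{hiding}, Fact~\ref{continuity} and the chain rule give
\begin{align}
H(B_Y\mid X,Y,W_s)&\le H(B_Y\mid Y,W_s)\le h(s)+\gamma,\label{upper}\\
H(\bar B\mid\bar Y,W_s)&\ge\sum_{j=0}^{t-1}h(s+j)-t\gamma\ge t\bigl(h(s+t)-\gamma\bigr).\label{joint}
\end{align}

Next we bound what $X$ reveals about $\bar B$. Let $C=(V,\bar Y,S_1,\dots,S_s)$. Given $C$, all the messages are functions of $(Z,A)$, and $X$ is independent of $Z$. Therefore
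\[
I(\bar B;X\mid\bar Y,W_s)\le I(Z,A;X\mid C)=I(A;X\mid Z,C)\le c .
\]
Since $F$ is one bit, $I(\bar B;X,F\mid\bar Y,W_s)\le c+1$.

Each tuple $(X,Y_j,B_{Y_j},W_s,F)$ is distributed as $(X,Y,B_Y,W_s,F)$. By subadditivity and~\eqref{joint},
\[
t\,H(B_Y\mid X,Y,W_s,F)\ge H(\bar B\mid X,F,\bar Y,W_s)\ge t\bigl(h(s+t)-\gamma\bigr)-(c+1).
\]
Divide by $t$ and subtract the result from~\eqref{upper}. Since $2\gamma+(c+1)/t\le3/20$, the lemma follows.\qed

\subsection{Proof of Lemma~\ref{hiding}}\label{sec:hiding}

Fix $V=v$ and $Z=z$. Given $A=a$, the vector $X$ is uniform on a set $T_a$. The density of $\bar Y$ with respect to the uniform distribution is then
\[
\phi(\bar y)=\E_{x\in T_a}\prod_{j=1}^t q\,\mathbf 1\{\ip x{y_j}=v\}.
\]
For nonzero $x,x'$ and uniform $y$, the event $\ip xy=\ip{x'}y=v$ has probability $q^{-2}$ if $x,x'$ are linearly independent, and at most $q^{-1}$ otherwise. Hence $\E\phi^2\le1+q^{t+1}/|T_a|$, and the distance from uniform is at most $\sqrt{q^{t+1}/|T_a|}$.

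The at most $2^c$ sets $T_a$ partition the $q^r-1$ nonzero vectors. By Cauchy--Schwarz, the average distance is at most
\[
\sqrt{2^cq^{t+1}/(q^r-1)}\le q^{-(r-t-c-2)/2}\le2^{-39(c+1)}. \tag*{\qed}
\]

\section{A Tight Lifting Theorem for VC Dimension}\label{sec:vc}

\begin{proof}[Proof of Theorem~\ref{vc}]
Put $n=r\log q$ and $d=\min\{\VC(f),\lfloor\sqrt{n/320}\rfloor\}$. Take a protocol with error $1/20$ and total cost $c\ge1$. It suffices to show $c\ge d/18$, so suppose $c<d/18$. Then $d\ge19$, and
\[
\delta:=4\cdot2^{-n/8}\le4\cdot2^{-40d^2},
\qquad
\gamma:=2\bigl(\delta d+H_2(\delta)\bigr)\le1/2000 .
\]

Choose $d$ columns and $2^d$ rows that show all patterns, and identify these rows with $\{0,1\}^d$. Let $Z$ and $V$ be an independent uniform row and column among them. We use two distributions.
\begin{itemize}
\item Under $\UU$, the vectors $X,Y$ are uniform and independent of each other and of $(Z,V)$.
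\item Under $\PP$, the pair $(X,Y)$ is uniform subject to $\ip XY=V$.
\end{itemize}
Fix the coins so that the error under $\PP$ is at most $1/20$.

A \emph{refinement} is a random variable $\Omega$, with values in a finite set $\mathcal W$, that determines the transcript and is generated from $(X,Y,Z)$ by a rule of the form
\[
\Pr[\Omega=w\mid x,y,z]=\alpha_w(x,z)\,\beta_w(y,z),\qquad \alpha_w,\beta_w\in[0,1].
\]
The transcript itself is a refinement with $|\mathcal W|\le2^c$, however many rounds the two speakers use. Call $\Omega$ \emph{small} if $4^d|\mathcal W|\le2^{n/8}$.

Under $\PP$, let $Z'$ be a conditionally independent copy of $Z$ given $(X,Y,\Omega,V)$. Define
\[
\Psi=I_\PP(Z;Z'\mid\Omega,V),\qquad
J=I_\UU(Z;\Omega\mid X,Y),\qquad
J_0=I_\UU(Z;\Omega).
\]
Because $Z$ is independent of $(X,Y)$, we always have $J_0\le J$. For the transcript, $J\le c$.

\begin{lemma}\label{copy}
Let $\Omega$ be a small refinement.
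\begin{enumerate}
\item[(a)] The laws of $(V,X,Z,\Omega)$ under $\PP$ and $\UU$ are $\delta$-close. The same holds with $Y$ in place of $X$.
\item[(b)] $I_\PP(Z;Z'\mid\Omega,V,X)+I_\PP(Z;Z'\mid\Omega,V,Y)\le\Psi+2\delta$.
\end{enumerate}
\end{lemma}

\noindent The proof is in Section~\ref{sec:copy}. We start from the transcript and refine it for as long as $\Psi>1/100$.

\paragraph{One step.}
Let $\Omega$ be small with $\Psi>1/100$. By symmetry, assume the first term in (b) is at most $\Psi/2+\delta$. The player who sees $(x,z)$ and knows $\Omega=w$ draws a fresh uniform column $V^*$. He then draws $Z^*$ from the $\PP$-law of $Z'$ given
\[
V=V^*,\quad X=x,\quad Z=z,\quad \Omega=w,
\]
choosing arbitrarily if this event has probability zero. These choices do not depend on $y$, so $(\Omega,V^*,Z^*)$ is a refinement. Its range is at most $4^d$ times larger.

By (a), the $\UU$-law of $(V^*,X,Z,\Omega,Z^*)$ is $\delta$-close to the $\PP$-law of $(V,X,Z,\Omega,Z')$. Each mutual information below is a difference of two conditional entropies of the $d$-bit variable $Z^*$. Fact~\ref{continuity} therefore bounds the changes in $J_0$ and $J$:
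\begin{align*}
\Delta J_0&=I_\UU(Z;Z^*\mid\Omega,V^*)\ge\Psi-\gamma\ge0.95\,\Psi,\\
\Delta J&=I_\UU(Z;Z^*\mid\Omega,V^*,X,Y)\le I_\UU(Z;Z^*\mid\Omega,V^*,X)\le\Psi/2+\delta+\gamma\le0.6\,\Psi .
\end{align*}
The first inequality in the second line holds because $Z^*$ is independent of $Y$ given $(\Omega,V^*,X,Z)$. In particular, $\Delta J\le\frac23\Delta J_0$.

\paragraph{Termination.}
After $j$ steps we have $J_0\le J\le c+\frac23J_0$. Hence
\[
0.0095\,j\le J_0\le3c,
\]
which forces $j<316c$. For $j\le316c$ the refinement is small, since
\[
4^d|\mathcal W|\le2^{2d+c+2dj}\le2^{40d^2}\le2^{n/8}.
\]
So the process stops at a small refinement with $\Psi\le1/100$ and $J_0\le3c$.

\paragraph{Decoding.}
Under $\PP$, the last player's answer is a function of $(X,Y,\Omega)$. It differs from each of $f(Z,V)$ and $f(Z',V)$ with probability at most $1/20$. So these two bits differ with probability at most $1/10$.

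Now draw $Z''$ from the $\PP$-law of $Z'$ given only $(\Omega,V)$. By Pinsker's inequality, $(\Omega,V,Z,Z'')$ is $\frac1{10}$-close to $(\Omega,V,Z,Z')$. Thus $f(Z'',V)$ predicts $f(Z,V)$ with error at most $1/5$ under $\PP$. By (a), the same predictor has error at most $1/4$ under $\UU$.

Under $\UU$, the column $V$ is independent of $(Z,\Omega)$, and $f(Z,V)$ is a uniformly chosen bit of $Z$. Fano's inequality and subadditivity give
\[
3c\ge J_0\ge d\bigl(1-H_2(1/4)\bigr)>d/6 .
\]
This contradicts $c<d/18$.
\end{proof}

\subsection{Proof of Lemma~\ref{copy}}\label{sec:copy}

Fix $V=v$. Let $G$ be the event $\ip XY=v$, and let $p=\UU(G)$. Direct counting gives $|p-1/q|\le q^{-r}/q$ for $v\ne0$, and $1/q\le p\le1/q+q^{-r}$ for $v=0$. In particular $p\ge(1-q^{-r})/q\ge1/(2q)$. Expanding $\mathbf 1_G$ in additive characters and applying Parseval's identity gives, for all real functions $\alpha,\beta$,
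\begin{equation}\label{lindsey}
\bigl|\E_\UU\bigl[\alpha(X)\beta(Y)(\mathbf 1_G-1/q)\bigr]\bigr|\le q^{-r/2}\|\alpha\|_2\|\beta\|_2 ,
\end{equation}
where the norms are taken under the uniform distribution. Since $r\ge8$, we have $q^{2-r/2}\le2^{-n/4}$.

\paragraph{Part (a).}
Let $\phi(x,z,w)\in[0,1]$ be a test. Apply~\eqref{lindsey} to $\phi\alpha_w$ and $\beta_w$ for each $z$ and $w$. This gives $|p\,\E_\PP\phi-\E_\UU\phi/q|\le|\mathcal W|q^{-r/2}$. Hence
\[
|\E_\PP\phi-\E_\UU\phi|\le4|\mathcal W|q^{1-r/2}\le\delta .
\]
The argument for $Y$ is the same.

\paragraph{Part (b).}
All information quantities are now taken under $\PP$. We need a lower bound and an upper bound on the dependence between $X$ and $Y$.

First, let $K$ be any variable with $L\le2^{n/8}$ values. Condition on $K=\kappa$, an event of probability $\pi_\kappa>0$. The marginals of $X$ and $Y$ then have densities at most $2q/\pi_\kappa$, so their squared $2$-norms obey the same bound. By~\eqref{lindsey}, the product of the marginals gives $G$ probability at most $1/q+2q^{1-r/2}/\pi_\kappa$. The joint law gives $G$ probability $1$. Data processing for relative entropy and Jensen's inequality yield
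\begin{equation}\label{low}
I(X;Y\mid K)\ge-\log\bigl(1/q+2Lq^{1-r/2}\bigr)\ge\log q-\log(1+\delta/2).
\end{equation}

Second, condition on $Z=z$ and $\Omega=w$. The $\UU$-law of $(X,Y)$ is then a product, and the $\PP$-law is this product conditioned on $G$. Mutual information is at most the relative entropy to any product law, so it is at most $\log\bigl(1/\UU(G\mid z,w)\bigr)$. Also $\PP(w\mid z)=\UU(w\mid z)\,\UU(G\mid z,w)/p$. Jensen's inequality gives
\begin{equation}\label{high}
I(X;Y\mid\Omega,Z)\le\log(1/p)\le\log q-\log(1-2^{-n}).
\end{equation}
The same bound holds for $Z'$, because $(X,Y,\Omega,Z')$ is distributed as $(X,Y,\Omega,Z)$.

Finally, with every term conditioned on $\Omega$, we have the identity
\begin{multline*}
I(Z;Z')-I(Z;Z'\mid X)-I(Z;Z'\mid Y)+I(Z;Z'\mid X,Y)\\
=I(X;Y)-I(X;Y\mid Z)-I(X;Y\mid Z')+I(X;Y\mid Z,Z').
\end{multline*}
Indeed, both sides equal $-\sum_{T\subseteq\{X,Y,Z,Z'\}}(-1)^{|T|}H(T)$. The last term on the left is zero by the definition of $Z'$. On the right, apply~\eqref{low} with $K=\Omega$ and $K=(\Omega,Z,Z')$, and apply~\eqref{high} twice. The $\log q$ terms cancel, and the right side is at least
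\[
-2\log(1+\delta/2)+2\log(1-2^{-n})\ge-2\delta .
\]
Averaging over $v$ proves (b).\qed

\section{Lifting to Simultaneous Protocols with Many Players}

We treat classical and quantum messages together. Once the public coins are fixed, the message of player $i$ is a state determined by $(x_{-i},z)$. Messages on different inputs are always prepared independently given $z$. For a classical protocol all these states are diagonal, so every message we build from them is classical too.

\begin{proof}[Proof of Theorem~\ref{sim}]
Fix $\mu$, draw $(Z,V)\sim\mu$, and put $F=f(Z,V)$. Given $V$, draw $X$ uniformly subject to $\gip(X)=V$, independently of $Z$. An \emph{$(\ell,c,\eta)$-scheme} consists of messages $A_1,\dots,A_\ell$ of at most $c$ qubits each, where $A_i$ is determined by $(X_{-i},Z)$ and
\[
H(F\mid A_1,\dots,A_\ell,X,V)\le\eta .
\]
By Fact~\ref{entropy}, a protocol of cost $c$ and error $1/20$ gives a $(k,c,0.29)$-scheme. We remove the players one at a time.

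\begin{lemma}\label{remove}
There is a constant $C_k$ with the following property. Let $2\le\ell\le k$, $c\ge1$ and $r\ge C_kc^{\ell-1}$. If an $(\ell,c,\eta)$-scheme exists, then so does an $\bigl(\ell-1,\ (400k^3c^2)^{\ell-1}c,\ \eta+\frac3{20k}\bigr)$-scheme.
\end{lemma}

The gadget enters through a second lemma. Fix $\ell\in[k]$ and put $d=\ell-1$. A \emph{$t$-grid} consists of vectors $\xi_{i,j}$ for $i\in[d]$ and $j\in[t]$, a vector $x_\ell$, and vectors $u=(x_{\ell+1},\dots,x_k)$. Its \emph{cell} $J\in[t]^d$ is the gadget input $(\xi_{1,J_1},\dots,\xi_{d,J_d},x_\ell,u)$.

\begin{lemma}\label{grid}
Let $\theta=\bigl(1-(1-1/q)^{k-1}\bigr)^r$ and $\beta=3q^{t^d}\theta$. Draw a uniform $t$-grid subject to every cell having gadget value $v$. Then:
\begin{enumerate}
\item[(a)] The vectors other than $x_\ell$ are jointly $\beta$-close to uniform.
\item[(b)] Each cell is $\beta$-close to uniform on $\gip^{-1}(v)$.
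\end{enumerate}
\end{lemma}

\noindent The two lemmas are proved in Sections~\ref{sec:remove} and~\ref{sec:grid}. Note that $1-(1-1/q)^{k-1}\le\min\{k/q,\,1-2^{-k}\}$. Hence $\theta\le q^{-\Omega_k(r)}$, uniformly in $q$.

Apply Lemma~\ref{remove} for $\ell=k,\dots,2$. The result is a $(1,c',0.44)$-scheme with $c'=O_k(c^{e_k})$. Each application is allowed provided $r$ exceeds a large enough multiple of $c^{e_k}$. If it does not, then $c=\Omega_k(r^{1/e_k})$ and we are done.

For fixed $X$ and $V$, the entropy of $F$ given $A_1$ lies in $[0,1]$ and does not depend on $X_1$. By Lemma~\ref{grid}(a) with $\ell=t=1$, replacing $X_{-1}$ by uniform vectors independent of $V$ raises its average by at most $3q\theta\le0.06$. So some fixed $x_{-1}$ gives $H(F\mid A_1,V)\le1/2$. Alice sends this $A_1$, and Bob guesses $F$ with probability above $2/3$. Thus the two-party complexity is $O_k(c^{e_k})$.
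\end{proof}

\subsection{Proof of Lemma~\ref{remove}}\label{sec:remove}

Put $d=\ell-1$, $\epsilon=1/(20k)$ and $t=20k^2c$. Choose $C_k$ so large that $3\beta c\le\epsilon$ in Lemma~\ref{grid}.

Given $u$ and a list of vectors in each of the directions $1,\dots,d$, the \emph{array} of these lists has one register for each choice of one entry per list. That register holds player $\ell$'s message on the chosen vectors, $u$ and $Z$. The array does not involve $x_\ell$.

Take $u$ and $s+1$ vectors per direction, all uniform and independent of each other and of $(Z,V)$. Let $h(s)$ be the entropy of one register of their array, given the other registers, the vectors and $V$. By symmetry, the choice of register does not matter. By Fact~\ref{entropy}, $h$ is non-increasing with values in $[0,c]$. So we can fix $s\in\{0,t,\dots,(20kc-1)t\}$ with
\[
h(s)-h(s+t)\le\epsilon .
\]

Let $\Sigma=(\Sigma_1,\dots,\Sigma_d)$ be lists of $s$ fresh uniform vectors each. Append $X_i$ to $\Sigma_i$ and form the array, with $u=(X_{\ell+1},\dots,X_k)$. Its register at $(X_1,\dots,X_d)$ is $A_\ell$. Let $W$ consist of all its other registers. We claim that
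\begin{equation}\label{claim}
I(A_\ell;\,F,A_1,\dots,A_d\mid W,X,V,\Sigma)\le3\epsilon .
\end{equation}

The claim implies the lemma. By the chain rule, it gives
\[
H(F\mid A_1,\dots,A_d,W,X,V,\Sigma)\le\eta+3\epsilon,
\]
and we can fix $\Sigma$ so that this still holds. Each register of $W$ uses an entry of $\Sigma_i$ in place of $X_i$ for some $i\le d$, so player $i$ can add it to his message. The new messages have at most $(s+1)^dc\le(400k^3c^2)^dc$ qubits.

We now prove~\eqref{claim}. By Lemma~\ref{grid}(a) for a $1$-grid,
\begin{equation}\label{up2}
H(A_\ell\mid W,X,V,\Sigma)\le h(s)+\beta c .
\end{equation}
For the matching lower bound, draw a uniform $t$-grid with all cells of value $V$, independently of $Z$ given $V$. Append $\xi_{i,1},\dots,\xi_{i,t}$ to $\Sigma_i$ and form the array. We use the following notation.
\begin{itemize}
\item $\bar B=(B_J)_{J\in[t]^d}$ is the part of the array that uses only grid vectors, and $\bar W$ is the rest.
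\item $R$ consists of $F$ and the messages of players $1,\dots,d$ on the grid. Player $i$ does not see direction $i$, so he needs only $t^{d-1}$ registers.
\item $C$ consists of $V$ and all the vectors.
\end{itemize}
Then $R$ has at most $1+dt^{d-1}c\le\epsilon t^d$ qubits, so Fact~\ref{entropy} gives $I(\bar B;R\mid\bar W,C)\le\epsilon t^d$. Subadditivity and the chain rule now give
\begin{align*}
\sum_JH(B_J\mid R,\bar W,C)
&\ge H(\bar B\mid\bar W,C)-\epsilon t^d\\
&\ge\sum_JH\bigl(B_J\mid(B_{J'})_{J'\ne J},\bar W,C\bigr)-\epsilon t^d .
\end{align*}

Each term in the last sum is the average of a $[0,c]$-valued function of $C$ that does not involve $x_\ell$. By Lemma~\ref{grid}(a), it is at least $h(s+t-1)-\beta c\ge h(s+t)-\beta c$.

In each term of the first sum, keep only $F$ and those registers that belong to cell $J$ or to its own copy of $W$. This cannot decrease the entropy. What remains is the average of a $[0,c]$-valued function of the cell, $\Sigma$ and $V$. By Lemma~\ref{grid}(b), it is at most $H(A_\ell\mid F,A_1,\dots,A_d,W,X,V,\Sigma)+\beta c$. Therefore
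\[
H(A_\ell\mid F,A_1,\dots,A_d,W,X,V,\Sigma)\ge h(s+t)-\epsilon-2\beta c .
\]
Subtracting this from~\eqref{up2} proves~\eqref{claim}.\qed

\subsection{Proof of Lemma~\ref{grid}}\label{sec:grid}

Let $T=t^d$. We may assume $q^T\theta\le1/3$, since otherwise $\beta>1$. Take expectations over an unconditioned uniform grid. Let $g_J$ be the gadget value of cell $J$, and let $\mathcal A$ be the event that every $g_J$ equals $v$. For a nontrivial additive character $\chi$,
\begin{equation}\label{fourier}
q^T\mathbf 1_{\mathcal A}=\sum_{\lambda\in\F_q^{T}}\chi\Bigl(\sum_J\lambda_J(g_J-v)\Bigr).
\end{equation}

Let $\psi$ be a $[0,1]$-valued function of the grid. Suppose $\psi$ does not depend on some vector $y$ that occurs in a cell $J'$ with $\lambda_{J'}\ne0$. The phase in~\eqref{fourier} is affine in $y$. Its $r$ coefficients are independent, and each is the value of a nonzero multilinear polynomial of degree $k-1$ at a uniform point. Such a value is nonzero with probability at least $(1-1/q)^{k-1}$. Averaging over $y$ gives zero unless all $r$ coefficients vanish. Hence the term indexed by $\lambda$ contributes at most $\theta$, in absolute value, to $q^T\E[\psi\mathbf 1_{\mathcal A}]$.

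If $\psi$ does not depend on $x_\ell$, this applies with $y=x_\ell$ to every $\lambda\ne0$. So
\[
\bigl|q^T\E[\psi\mathbf 1_{\mathcal A}]-\E\psi\bigr|\le q^T\theta .
\]
If $\psi$ depends only on cell $J$, it applies to every $\lambda$ with $\lambda_{J'}\ne0$ for some $J'\ne J$: take $y=\xi_{i,J'_i}$ for a direction $i$ with $J'_i\ne J_i$. The remaining terms sum to $q\,\mathbf 1\{g_J=v\}$. So
\[
\bigl|q^T\E[\psi\mathbf 1_{\mathcal A}]-q\,\E[\psi\mathbf 1\{g_J=v\}]\bigr|\le q^T\theta .
\]
Taking $\psi=1$ in the first estimate gives $q^T\Pr[\mathcal A]\ge2/3$. Now divide each estimate by its own case $\psi=1$. It follows that $\E[\psi\mid\mathcal A]$ is within $2q^T\theta/(2/3)=\beta$ of $\E\psi$ in the first case, and of $\E[\psi\mid g_J=v]$ in the second.\qed

\section{Open problems}

Conjecture~5.1 of~\cite{YZ25} remains open, and our results fall short of it in three ways.

First, the loss is polynomial for general partial functions. The proof of Theorem~\ref{vc} uses the independence of $Z$ and $V$ when it draws the column $V^*$. The last player's best decision compares two weighted sums of rectangles, so lower bounds for inner product against randomized PP protocols may help to remove the loss for three players. Such bounds are the subject of the recent preprint~\cite{IP26}, which we have not used.

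Second, for $k\ge3$ we handle only simultaneous messages. If later players read earlier messages, then the cells of a grid no longer share messages, and the bound on the size of $R$ in Section~\ref{sec:remove} fails.

Third, Theorems~\ref{main} and~\ref{sim} need $r$ to grow with the lower bound. It would be interesting to prove either one with $r=O_k(1)$.

\end{document}
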